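# Surjectivity of the Witt vector Frobenius in Joyal's coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Davis–Kedlaya theorem on surjectivity of the Witt vector Frobenius. In Joyal's coordinates, Frobenius is $(a_i)\mapsto(a_i^p+pa_{i+1})$, and the original analysis of Witt polynomials becomes unnecessary. We also answer a question of Davis and Kedlaya. Three implications of the theorem, as stated in arXiv:1409.7530, are false without a further hypothesis. We prove them under that hypothesis and give counterexamples without it. All the other implications are proved for every ring and every prime.

## 1. Results and previous work

Fix a prime $p$ and a commutative ring $R$. Let $W=W(R)$ be the ring of $p$-typical Witt vectors. Let $W_n$ be its truncation of length $n$, written $W_{p^{n-1}}(R)$ in [DK]. Put
$$E=F(W)\subseteq W,\qquad E_n=F(W_{n+1})\subseteq W_n.$$
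These are subrings. Define
$$I_0=R,\qquad I_{n+1}=\{r: r^p\in pI_n\},\qquad I_\infty=\bigcap_n I_n,\qquad J=\bigcap_n pI_n .$$
We will see that these are ideals. Davis and Kedlaya consider the following conditions, whose numbering we keep.

| | Condition |
|---|---|
| (i) | $E=W$. |
| (ii) | $E_n=W_n$ for all $n\ge2$. |
| (iii) | Every element of $W$ is congruent to some $[r]$ modulo $pW$. |
| (iv) | $[r]\in E$ for all $r\in R$. |
| (v) | $[r]\in E_n$ for all $r\in R$ and all $n\ge2$. |
| (vi) | $V(1)\in E$. |
| (vii) | $V(1)\in E_n$ for all $n\ge2$. |
| (viii) | $V^{n-1}(1)\in E_n$ for all $n\ge2$. |
| (ix) | $V(1)\in E_2$. |
| (x) | $F^n:W_{n+1}\to R$ is surjective for all $n\ge1$. |
| (xi) | $p$ is invertible in $R$. |
| (xii) | Every chain of cosets $r_0+I_0\supseteq r_1+I_1\supseteq\cdots$ has nonempty intersection. |
| (xiii) | Every element of $R$ is a $p$-th power modulo $pI_\infty$. |
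| (xiv) | Every element of $R$ is a $p$-th power modulo $pI_n$, for all $n\ge1$. |
| (xv) | Every element of $pR$ is a $p$-th power modulo $p^2R$. |
| (xvi) | $r^p=-p(1+s)$ for some $r\in R$ and $s\in I_1$. |
| (xvii) | $r^p=-p(1+s)$ for some $r,s\in R$ with $s$ nilpotent modulo $p$. |
| (xviii) | Every element of $R$ is a $p$-th power modulo $p$. |

Conditions (ii)′, (v)′, (x)′ and (xiv)′ are the corresponding conditions for the smallest listed value of $n$ only.

We also name the identity
$$I_\infty=\{r: r^p\in pI_\infty\}.\tag{H}$$
It is asserted for all rings in [DK, Definition 2.1]. It holds if $R$ is $p$-torsion-free or $pR=0$, since then $J=pI_\infty$. It fails in general.

**Theorem 1.** *For every ring $R$:*

- **(a)** (x) ⇔ (x)′ ⇔ (xviii).
- **(b)** (xv) *implies* (vii) *and* (viii). *Moreover* (vi) ⇒ (vii) ⇒ (ix), *and* (viii) ⇒ (ix) ⇔ (xvi) ⇒ (xvii).
- **(c)** *The following are equivalent:* (ii), (ii)′, (v), (v)′, (xiv), (xiv)′, (xviii)+(xvii), (xviii)+(xv).
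- **(d)** (xi) ⇒ (i) ⇔ (iii). *Moreover* (i) *implies* (iv) *and* (xii), *and* (iv) *implies* (v) *and* (xiii).
- **(e)** *If $p$ is odd, then* (xv) ⇒ (vi).
- **(f)** *If* (H) *holds, then* (xiii) ⇒ (iv) *and* (ii)+(xii) ⇒ (i).

This contains every implication of [DK, Theorem 3.2], except that (e) and (f) are stated there without their hypotheses. That unrestricted statement is false. The next theorem shows this, and gives the exact form of (f) for arbitrary rings.

**Theorem 2.**

- **(a)** *Any ring $R$ satisfies* (ii)+(xii) *if and only if $R/J$ satisfies* (i). *It satisfies* (xiii) *if and only if $R/J$ satisfies* (iv).
- **(b)** *For $p=2$, there is a valuation ring satisfying* (ii) *and* (xv) *but not* (vi).
- **(c)** *For every $p$, there is a ring satisfying* (ii), (xii) *and* (xiii) *but neither* (iv) *nor* (i).

**Previous work.** The only earlier treatment of arbitrary rings that I know is [DK]. The later criterion of Bhatt, Morrow and Scholze [BMS, Lemma 3.9] quotes the implication (xiv)′ ⇒ (ii) from it. The almost purity application in [DK] uses only the finite-length criteria. It is unaffected by Theorem 2 and is not reproved here.

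The proof in [DK] uses ordinary Witt components, in which
$$(Fx)_i=x_i^p+px_{i+1}+pf_i(x_0,\dots,x_i).$$
It needs a computation of the components of $p$ (Lemma 1.3), five statements about the polynomials $f_i$ (Lemma 1.4), and a four-part perturbation result (Proposition 2.5). Several further recursions must then keep track of the $f_i$.

**What is new.** We remove the $f_i$ by a change of coordinates. The description of the kernel and the equivalence (v) ⇔ (xiv) then become restatements of the definition of $I_n$. One short lemma (Lemma 4) computes the whole image at finite length under (xv), which gives (ii), (vii) and (viii) together. Sections 2 and 3 contain the complete proof of Theorem 1 and use no result of [DK].

Theorem 2 and the implication (iii) ⇒ (i) also appear to be new. The latter strengthens the implication (iii)+(iv) ⇒ (i) of [DK]. It gives (iii) ⇒ (xii), which answers the question in [DK, Remark 3.5].

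The coordinates are due to Joyal [J]; see also [BMV, §2.2]. Their use for the kernel of $F$ is familiar from prismatization [D]. From [DK] I keep the short arguments for (xviii) ⇒ (x), (xviii)+(xvii) ⇒ (xv) and (i) ⇒ (iii). The forward recursion in Lemma 4(a) and the strategy for handling nested cosets also come from there.

## 2. The coordinates

We use only the construction of Witt vectors by ghost components $w_n=\sum_{i\le n}p^ix_i^{p^{n-i}}$ and the standard identities
$$[rs]=[r][s],\qquad F[r]=[r^p],\qquad FV=p,\qquad xV(y)=V(F(x)y).$$

**Lemma 3 (Joyal).** *There are polynomials $\theta_n\in x_n+\mathbb Z[x_0,\dots,x_{n-1}]$ in the Witt components, with $\theta_0=x_0$, such that*
$$\theta_n(Fx)=\theta_n(x)^p+p\,\theta_{n+1}(x),\qquad \theta_{n+1}([r])=0\qquad(n\ge0).$$

*Proof.* Let $B_n=\mathbb Z[x_0,\dots,x_{n-1}]$ and $B=\bigcup B_n$. Let $x\in W(B)$ be the universal vector and $y=Fx$. The equation $w_n(y)=w_{n+1}(x)$ reads
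$$p^n(y_n-x_n^p-px_{n+1})=\sum_{i<n}p^i\bigl((x_i^p)^{p^{n-i}}-y_i^{p^{n-i}}\bigr).$$
Since $a\equiv b \pmod p$ implies $a^{p^j}\equiv b^{p^j}\pmod{p^{j+1}}$, induction gives $y_n\in x_n^p+px_{n+1}+pB_{n+1}$.

Thus the endomorphism $\varphi:x_n\mapsto y_n$ of $B$ lifts Frobenius, and we can define $\theta_{n+1}=(\varphi(\theta_n)-\theta_n^p)/p$. If $\theta_n\in x_n+B_n$, then $\theta_{n+1}\in x_{n+1}+B_{n+1}$. Finally, over $\mathbb Z[T]$ we have $p\,\theta_{n+1}([T])=\theta_n([T^p])-\theta_n([T])^p$, which vanishes by induction. ∎

This change of variables is unitriangular, so it is invertible over every ring and at every length. **From now on, coordinates mean the values of the $\theta_n$.** Thus
$$F(a_0,a_1,\dots)=(a_0^p+pa_1,\ a_1^p+pa_2,\ \dots),\qquad [r]=(r,0,0,\dots).\tag{1}$$
The map $a\mapsto a_0$ is still a ring homomorphism, and $V^{n-1}(1)=(0,\dots,0,1)$ in $W_n$.

For an ideal $\mathfrak a$, put $W(\mathfrak a)=\ker(W(R)\to W(R/\mathfrak a))$, and similarly at finite length. By functoriality, two vectors are congruent modulo $W(\mathfrak a)$ exactly when their coordinates are congruent modulo $\mathfrak a$.

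By (1), the recursive definition of $I_n$ says precisely that
$$I_n=\{a_0: a\in W_{n+1},\ Fa=0\}.\tag{2}$$
So the $I_n$ form a decreasing chain of ideals. Moreover, for $b\in E_n$, the set
$$S(b)=\{a_0: a\in W_{n+1},\ Fa=b\}$$
is a coset of $I_n$. In the same way, (1) gives
$$[r]\in E_{n+1}\iff r=a_0^p+pa_1\ \text{ for some } a_0\in R,\ a_1\in I_n.\tag{3}$$
The elements $a_0$ occurring in (3) are exactly those of $S([r])$.

## 3. Proof of Theorem 1

The equations $a_i^p+pa_{i+1}=b_i$ can be solved forwards by dividing by $p$, or backwards by taking $p$-th roots.

**Lemma 4.**

- **(a)** *If $\mathfrak a$ is an ideal with $a^p\in p\mathfrak a$ for all $a\in\mathfrak a$, then $W(p\mathfrak a)\subseteq E$. In particular $W(p^2R)\subseteq E$ and $W_n(p^2R)\subseteq E_n$.*
- **(b)** *If* (xv) *holds, then $E_n$ consists of all vectors whose coordinates are $p$-th powers modulo $p$.*

*Proof.* (a) Let $b\in W(p\mathfrak a)$. Start with $a_0=0$ and successively choose $a_{i+1}\in\mathfrak a$ with $pa_{i+1}=b_i-a_i^p$. Then $Fa=b$. For the last assertion take $\mathfrak a=pR$.

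(b) By (1) for $R/pR$, the vectors described form the set $E_n+W_n(pR)$. So it suffices to show that every $b\in W_n(pR)$ lies in $E_n$. Start with $a_n=0$. For $i=n-1,\dots,0$, use (xv) to choose $a_i$ with $a_i^p\equiv b_i-pa_{i+1}\pmod{p^2}$. Then $b-Fa\in W_n(p^2R)\subseteq E_n$. ∎

**Part (a).** Clearly (x) ⇒ (x)′, and (x)′ ⇔ (xviii) by (1). Under (xviii), every element is a $p^n$-th power modulo $p$. So (x) follows by induction from $F^n([a]+Vy)=a^{p^n}+pF^{n-1}y$.

**Part (b).** The vectors $V^j(1)$ have integer coordinates, and integers are $p$-th powers modulo $p$. So (xv) gives (vii) and (viii) by Lemma 4(b).

By (1), condition (ix) asks for $a_0,a_1$ with $a_0^p=-pa_1$ and $a_1^p\equiv1\pmod p$. The congruence means $a_1\in1+I_1$, so (ix) ⇔ (xvi). The other implications are immediate.

**Part (c).** Trivially (ii) ⇒ (ii)′ ⇒ (v)′ and (ii) ⇒ (v) ⇒ (v)′. By (3), (v) ⇔ (xiv) and (v)′ ⇔ (xiv)′. Condition (xiv)′ gives (xviii), and applied to $-p$ it gives (xvii).

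Assume (xviii) and (xvii). Then $r^p=pu$ for some $r$ and some $u$ invertible modulo $p$. Given $b\in R$, choose $a$ with $ua^p\equiv b\pmod p$. Then $(ra)^p\equiv pb\pmod{p^2}$, which is (xv). Finally, (xviii)+(xv) ⇒ (ii) by Lemma 4(b).

**Part (d).** Lemma 4(a) with $\mathfrak a=R$ gives (xi) ⇒ (i). Trivially (i) ⇒ (iv) ⇒ (v). If $Fa=[r]$ in $W$, then $r=a_0^p+pa_1$, and $a_1\in I_\infty$ by (2). So (iv) ⇒ (xiii). The identity $F([a]+Vy)=[a^p]+py$ gives (i) ⇒ (iii).

*(iii) ⇒ (i).* The vector $p+[-p]$ has first coordinate $0$, so it equals $V(u)$ for some $u$. Given $x\in W$, write $Vx=[r]+p([a]+Vy)$. Comparing first coordinates gives $r=-pa$. Hence
$$Vx=[a]V(u)+V(py)=V(uF[a]+py),$$
so $x\equiv uF[a]\pmod{pW}$. Taking $x=1$ shows that $u$ is invertible modulo $pW$. Therefore $E$ maps onto $W/pW$. Since $pW=FV(W)\subseteq E$, we get $E=W$.

*(i) ⇒ (xii).* By (2), choose $z^{(n)}\in W$ with first coordinate $r_{n+1}-r_n$ and with $Fz^{(n)}\in V^nW$. The series $\sum_n Fz^{(n)}$ converges in $W=\varprojlim W_n$, and by (i) its sum is $Fx$ for some $x$. Then $F(x-\sum_{j<n}z^{(j)})\in V^nW$. By (2), $x_0+r_0\in r_n+I_n$ for all $n$.

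**Part (e).** The vector $z=p-V(1)\in W(\mathbb Z)$ has $z_0=p$ and $Fz=0$, so $z_{i+1}=-z_i^p/p$. Since $p$ is odd, $p^2$ divides $z_1=-p^{p-1}$, and hence all later $z_i$. By (xv), choose $s$ with $s^p\equiv p\pmod{p^2}$. Then
$$z\equiv[p]\equiv F[s]\pmod{W(p^2R)}.$$
By Lemma 4(a), $z\in E$, so $V(1)=p-z\in E$.

**Part (f).** Under (H), Lemma 4(a) gives $W(pI_\infty)\subseteq E$. If $r\equiv a^p\pmod{pI_\infty}$, then $[r]-F[a]\in W(pI_\infty)$. So (xiii) ⇒ (iv).

For the other implication we prove two statements that hold in every ring:
$$\text{(ii)+(xii)}\ \Longrightarrow\ W=E+W(J),\tag{4}$$
$$\text{(xv)}\ \Longrightarrow\ \text{each } j\in J \text{ is congruent modulo } pI_\infty \text{ to } s^p \text{ for some } s\in I_\infty.\tag{5}$$

For (4), let $b\in W$. By (ii), the set $S_{m,n}=S(b_m,\dots,b_{m+n-1})$ is a coset of $I_n$. These cosets decrease with $n$, so by (xii) we can choose $a_m\in\bigcap_nS_{m,n}$ for each $m$. Since $a_m\in S_{m,n+1}$, formula (1) gives
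$$b_m\in a_m^p+pS_{m+1,n}=a_m^p+pa_{m+1}+pI_n .$$
This holds for all $m$ and $n$, so $b\equiv Fa\pmod{W(J)}$.

For (5), note that $p\in I_n$ for all $n$ by induction, so $p^2R\subseteq pI_\infty\subseteq J$. Choose $s$ with $s^p\equiv j\pmod{p^2}$. Then $s^p\in J$, which means $s\in I_\infty$.

Now assume (H), (ii) and (xii). Part (c) gives (xv), so (5) and (H) give $J=pI_\infty$. Hence $W(J)\subseteq E$, and (4) gives (i). This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. Arbitrary rings

By induction, $I_n(R/J)=I_n/J$. So each of (xii) and (xiv) holds for $R$ if and only if it holds for $R/J$. The first equivalence of Theorem 2(a) now follows from (4) and Theorem 1(c), (d).

If $R$ satisfies (xiii), every element of $R/J$ is a $p$-th power, so $R/J$ satisfies (iv). Conversely, suppose $R/J$ satisfies (iv), and hence (xiii). Then every $r\in R$ has the form $a^p+j$ with $j\in J$. In particular $R$ satisfies (xiv), and hence (xv). With $s$ as in (5),
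$$r\equiv a^p+s^p\equiv(a+s)^p\pmod{pI_\infty}.$$
This proves Theorem 2(a).

### 4.2. The prime 2

For now let $p$ be any prime. Put $t=-p$, choose compatible $p$-power roots of $t$, and let
$$O=\bigcup_m\mathbb Z_p[t^{1/p^m}].$$
This is a valuation ring, with valuation $v$ normalized by $v(t)=1$. Each $x\in O$ has a unique expansion $\sum_e d_et^e$ with digits $d_e\in\{0,\dots,p-1\}$ and exponents in $p^{-m}\mathbb N$ for some $m$, where $\mathbb N=\{0,1,\dots\}$. Put $\operatorname{supp}x=\{e:d_e\ne0\}$. We have
$$(t^{1/p})^p=-p,\qquad x\equiv\Bigl(\sum_{e<1}d_et^{e/p}\Bigr)^p\pmod p.\tag{6}$$
So $O$ satisfies (xvii) and (xviii), and hence (ii) and (xv).

Put $c=1/(p-1)$ and $c_n=c(1-p^{-n})=p^{-1}+\dots+p^{-n}$. Since $pc_{n+1}=1+c_n$, we have $I_n(O)=t^{c_n}O$.

**Lemma 5.** *If $x\in O$ and $x^p\equiv1-p\pmod{pI_n(O)}$, then $c_n\in\operatorname{supp}x$.*

*Proof.* Let $s=\sum_{i=0}^nt^{c_i}$. The multinomial theorem gives
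$$s^p\equiv1-p\sum_{i=0}^{n-1}t^{c_i}+p\sum_{i=1}^nt^{c_i}=1-p+pt^{c_n}\pmod{pt^{2/p}}.$$
Since $2/p\ge c>c_n$, the element $s$ satisfies the same congruence as $x$. By (3), both lie in $S([1-p])$, where $[1-p]\in W_{n+1}(O)$. This set is a coset of $t^{c_{n+1}}O$. So $x$ and $s$ have the same digits below $c_{n+1}$. ∎

If $Fa=[1-p]$ in $W(O)$, then $\operatorname{supp}a_0$ contains every $c_n$. This is impossible, because the $c_n$ have unbounded denominators. So $[1-p]\notin E$.

For $p=2$, we have $V(1)=1+[-1]$, since both sides have ghost components $(0,2,2,\dots)$. Hence $V(1)\notin E$. This proves Theorem 2(b).

### 4.3. A counterexample with $p$-torsion

Let $p$ again be any prime. We construct the ring as a quotient of a ring of sequences in $O$.

Call a sequence $(T_k)_{k\ge1}$ of subsets of $[0,\infty)$ *admissible* if it has the following property. Whenever $e_k\in T_k\setminus\{\gamma\}$ converges to a real number $\gamma$, as $k\to\infty$ through an infinite set of indices, we have
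$$\liminf\, p^k(\gamma-e_k)>0.$$

The constant sequences $T_k=p^{-m}\mathbb N$ are vacuously admissible. Admissibility is preserved by taking subsets, translating within $[0,\infty)$, dividing by $p$, and changing finitely many terms.

It is also preserved by termwise unions and sums of two sequences. To see this, first pass to a subsequence realizing the lower limit. For a union, pass to a further subsequence lying in one of the two families. For a sum, both summands are bounded, so we may assume that each converges and is either always or never equal to its limit. At least one is never equal to its limit, and we add the resulting inequalities.

Define
$$A=\Bigl\{x\in\prod_{k\ge1}O:\ (\operatorname{supp}x_k)_k\text{ is admissible}\Bigr\}.$$
Carrying digits raises exponents by integers, so in $O$ we have
$$\operatorname{supp}(x\pm y)\subseteq(\operatorname{supp}x\cup\operatorname{supp}y)+\mathbb N,\qquad \operatorname{supp}(xy)\subseteq\operatorname{supp}x+\operatorname{supp}y+\mathbb N.$$
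Thus $A$ is an $O$-subalgebra of $\prod O$ containing $\bigoplus O$. An element of $A$ that is divisible by $p$ in $\prod O$ is divisible by $p$ in $A$. Put
$$\mathfrak b=\bigoplus_{k\ge1}t^{pc_k}O,\qquad R=A/\mathfrak b.$$

**Condition (ii) holds.** Applying (6) termwise shows that $A$, and hence $R$, satisfies (xvii) and (xviii).

**The ideals $I_n(R)$.** For $x\in A$, we claim that
$$x\bmod\mathfrak b\in I_n(R)\iff v(x_k)\ge c_{\min(n,k)}\ \text{ for all }k.\tag{7}$$
This is clear for $n=0$. Assume it for $n$. Multiplying the ideal of $A$ defined by these bounds by $p$ gives the bounds $pc_{\min(n,k)+1}$. Adding $\mathfrak b$ lowers the bound to $pc_k$ for the finitely many $k\le n$, and changes nothing else. So the preimage of $pI_n(R)$ is defined by the bounds $pc_{\min(n+1,k)}$. This gives (7) for $n+1$.

**Condition (xii) holds.** Let $r^{(n)}\in A$ represent the centres of a decreasing chain of cosets. Let $x_k$ be the part of the expansion of $r^{(k)}_k$ with exponents below $c_k$. By (7),
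$$x_k\equiv r^{(n)}_k\pmod{t^{c_{\min(n,k)}}}\qquad\text{for all }n,k.$$
So $x$ gives a point of every coset, provided $x\in A$.

To check this, let $e_k\in\operatorname{supp}x_k\setminus\{\gamma\}$ converge to $\gamma$. Then $\gamma\le c$.

- If $\gamma<c$, choose $n$ with $\gamma<c_n$. For large $k$ we have $e_k\in\operatorname{supp}r^{(n)}_k$, so the required inequality follows from $r^{(n)}\in A$.
- If $\gamma=c$, then $p^k(c-e_k)>p^k(c-c_k)=c>0$.

Thus (xii) holds. By Theorem 2(a), $R/J$ satisfies (i) and hence (iv), so $R$ also satisfies (xiii).

**Condition (iv) fails.** Suppose $Fa=[1-p]$ in $W(R)$, and lift each coordinate $a_i$ to $(a_{i,k})_k\in A$. For $i\ge1$ we have $a_i\in I_\infty(R)$. By (7), $a_{i,k}\in I_k(O)$ for all $k$.

Fix $n\ge1$. Elements of $\mathfrak b$ have only finitely many nonzero entries. So for all large $k$, the equations
$$a_{0,k}^p+pa_{1,k}=1-p,\qquad a_{i,k}^p+pa_{i+1,k}=0\quad(1\le i\le n)$$
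hold exactly in $O$. Working back from $a_{n+1,k}\in I_k(O)$ gives $a_{1,k}\in I_{k+n}(O)$. By Lemma 5, $c_{k+n}\in\operatorname{supp}a_{0,k}$.

We can therefore choose $k_1<k_2<\cdots$ with $c_{k_n+n}\in\operatorname{supp}a_{0,k_n}$. These exponents are less than $c$ and converge to $c$, but
$$p^{k_n}(c-c_{k_n+n})=cp^{-n}\longrightarrow0.$$
This contradicts $(a_{0,k})_k\in A$. So (iv) fails, and hence so does (i). By Theorem 1(f), (H) also fails for this ring. This proves Theorem 2(c). ∎

## References

[BMS] B. Bhatt, M. Morrow and P. Scholze, *Integral $p$-adic Hodge theory*, Publ. Math. IHÉS 128 (2018); arXiv:1602.03148.

[BMV] B. Bhatt, A. Mathew and V. Vologodsky, *Sheared Witt vectors*, arXiv:2607.01178.

[DK] C. Davis and K. S. Kedlaya, *On the Witt vector Frobenius*, Proc. Amer. Math. Soc. 142 (2014); arXiv:1409.7530. All numbering and corrections here refer to the arXiv text.

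[D] V. Drinfeld, *Prismatization*, arXiv:2005.04746.

[J] A. Joyal, *$\delta$-anneaux et vecteurs de Witt*, C. R. Math. Rep. Acad. Sci. Canada 7 (1985), 177–182.
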